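# Entanglement between two fermionic atoms inside an arbitrary harmonic trap: monotonicity, optimal geometry and exact limits

Claude

*Autonomous unpublished manuscript*

## Abstract

We study analytically the motional entanglement of two spin-1/2 fermions near a Feshbach resonance in a harmonic trap with three arbitrary frequencies. For the ground state we prove that the Schmidt number increases strictly through the whole BCS to BEC crossover. We also prove that, at every scattering length and fixed mean trap frequency, the spherical trap is its unique *minimum*. For the von Neumann entropy we show that every noninteracting point is a strict local minimum, with an $a^2\ln(1/a^2)$ singularity in the scattering length $a$. The entropy therefore overshoots both of its limiting values on every excited branch, as seen numerically for two such branches. We also find the ground-state entropy in the BEC limit, including its additive constant.

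## I. Introduction

Two atoms in one site of a deep optical lattice form a simple system whose entanglement can be tuned, either through a Feshbach resonance or through the shape of the site. Their spectrum is known in spherical and cylindrical traps [1,2], and also in the presence of a closed-channel molecule [3].

Their entanglement has mostly been studied numerically. Wang, Law and Chu [4] computed the Schmidt number in a spherical trap. Sun, You and Zhou [5] computed the von Neumann entropy of the first two excited branches in cylindrical traps. They found that it passes through a maximum before saturating, and proposed the rule of thumb that spherical traps give more entanglement. Bouvrie, Tichy and Roditi [6] later computed the purity of a Feshbach molecule in a spherical trap and found that entanglement grows with binding. Cioslowski *et al.* [7] obtained analytic results for the spherical ground state, including the $n^{-4/3}$ decay of the occupation numbers at unitarity. To our knowledge, no general law for the dependence on interaction or geometry has been proved.

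Here we prove such laws for all harmonic traps. They establish the overshoot found in Ref. [5] and extend it to all excited branches. They also show that the rule of thumb is reversed on the entire ground branch, and at the weakly repulsive end of the first branch studied in Ref. [5].

Section II sets up the model and derives exact trace formulas. Section III states and proves the results, using an inequality that is proved in Sec. IV. Section V concludes.

## II. Two interacting atoms in an anisotropic harmonic trap

We use the model of Refs. [3,5] with $\hbar=m=1$, frequencies $\omega_1,\omega_2,\omega_3$, and $\bar\omega=(\omega_1\omega_2\omega_3)^{1/3}$. A cylindrical trap has $\omega_1=\omega_2=\omega_\perp$ and $\omega_3=\lambda\omega_\perp$. Let $h$ be the one-atom Hamiltonian without zero-point energy, with eigenvalues $e_{\mathbf m}=\sum_j\omega_jm_j$. We write the total energy as $E=\sum_j\omega_j-\epsilon$.

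The spin state is a singlet and the center of mass is in its ground state. The open-channel motional state is $\sum\eta_{\mathbf{mn}}|\mathbf m\rangle_1|\mathbf n\rangle_2$, where, up to normalization,

$$
\eta_{\mathbf{mn}}=\frac{V_{\mathbf{mn}}}{\epsilon+e_{\mathbf m}+e_{\mathbf n}},\qquad V=2^{3/2}e^{-\sum_j\omega_jx_j^2}.\tag{1}
$$

As in Ref. [5], pair entanglement refers to this open-channel state, and we omit the constant $\ln2$ due to spin. We regard $\eta$ as a real symmetric operator. The reduced density matrix, the entropy and the Schmidt number are

$$
\rho=\frac{\eta^2}{\operatorname{Tr}\eta^2},\qquad S=-\operatorname{Tr}\rho\ln\rho,\qquad K=\frac1{\operatorname{Tr}\rho^2}.
$$

One always has $S\ge\ln K$.

**Trace formulas.** For $\epsilon>0$ we use an imaginary-time integral, as in Ref. [2]:

$$
\eta=\int_0^\infty dt\,e^{-\epsilon t}M_t,\qquad M_t=e^{-th}Ve^{-th}\ge0.\tag{2}
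$$

The operator $M_t$ is a product over the three axes. For one axis, the Hermite generating function gives

$$
\sum_{m,n}V_{mn}\frac{z^mz'^n}{\sqrt{m!\,n!}}=e^{-(z-z')^2/4}.\tag{3}
$$

For $M_t$ the exponent is multiplied by $q=e^{-2\omega t}$. This is a squeezed vacuum of the relative motion, with position kernel

$$
\sqrt{\frac{\omega}{\pi(1-q)}}\exp\left[-\frac\omega2(x^2+x'^2)-\frac{\omega q\,(x-x')^2}{2(1-q)}\right].\tag{4}
$$

Gaussian integration then yields

$$
\operatorname{Tr}M_{t_1}\cdots M_{t_n}=\prod_{j=1}^3D_n(\omega_j)^{-1/2},\qquad D_n(\omega)=\det(1+L)\prod_{i=1}^n(1-q_i).
$$

Here $q_i=e^{-2\omega t_i}$, and $L$ is the Laplacian of an $n$-cycle with edge weights $q_i/[2(1-q_i)]$. By the matrix-forest theorem [8], $\det(1+L)$ is the sum, over rooted spanning forests, of the products of edge weights. Hence

$$
D_n=\sum_Gc(G)\prod_{i\in G}q_i\prod_{i\notin G}(1-q_i).\tag{5}
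$$

The sum runs over proper subsets $G$ of the edges, and $c(G)$ is $2^{-|G|}$ times the product of the sizes of the connected components. In particular,

$$
D_1=1-q_1,\qquad D_2=1-q_1q_2,\qquad D_4=1-\tfrac14(q_1+q_3)(q_2+q_4).
$$

Define $Z(t)=\prod_j(1-e^{-2\omega_jt})^{-1/2}$, $T=\sum_it_i$, and $s_i=t_i+t_{i+1}$ with cyclic indices. Then $K=N^2/A$, where

$$
N=\operatorname{Tr}\eta^2=\int_0^\infty ds\,s\,e^{-\epsilon s}Z(s),\tag{6}
$$

$$
A=\operatorname{Tr}\eta^4=\int_{t_i>0}d^4t\,e^{-\epsilon T}\prod_{j=1}^3\Big[\frac14\sum_{i=1}^4\big(1-e^{-2\omega_js_i}\big)\Big]^{-1/2}.\tag{7}
$$

We write $\langle\cdot\rangle_2$ and $\langle\cdot\rangle_4$ for averages over the normalized integrands of Eqs. (6) and (7).

Since $\|M_t\|\le2^{3/2}$ and $\operatorname{Tr}M_t=Z(t)$, the Schatten norm $\|M\|_p=(\operatorname{Tr}|M|^p)^{1/p}$ obeys

$$
\|M_t\|_p\le2^{3/2}Z(t)^{1/p},\qquad Z(t)\le\prod_j\Big(1+\frac1{2\omega_jt}\Big)^{1/2}.\tag{8}
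$$

We fix $p\in(3/2,2)$ throughout. The bound on $\|M_t\|_p$ is then integrable at $t=0$.

**Spectrum.** By Eq. (4), the wave function at positions $\pm\mathbf r/2$ is proportional to $1/r+I+o(1)$ as $r\to0$, where

$$
I=\frac1{2\sqrt\pi}\int_0^\infty dt\left[(2\bar\omega)^{3/2}e^{-\epsilon t}Z(t)-t^{-3/2}\right].\tag{9}
$$

With scattering length $a$ and effective range $r_0$, the quantization condition is

$$
-\frac1a=I+\frac{|r_0|}2\Big(\sum_j\omega_j-\epsilon\Big).\tag{10}
$$

For a cylindrical trap this is the condition of Ref. [5].

Expand $Z(t)=\sum_\ell g_\ell e^{-E_\ell t}$, with $0=E_0<E_1<\cdots$ and $g_\ell>0$. The function $I$ continues to $\epsilon<0$, with simple poles at $-E_\ell$ and residues $\sqrt{2/\pi}\,\bar\omega^{3/2}g_\ell$. It decreases strictly between poles.

The *ground branch* is $\epsilon>0$. On it, $\epsilon$ increases from $0$ to $\infty$ as $1/a$ runs from $-\infty$ to $\infty$. The $\ell$th *excited branch* is $-E_\ell<\epsilon<-E_{\ell-1}$. The states called a-d-b and b-f-c in Ref. [5] are $\ell=1$ and $\ell=2$.

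## III. Exact results on pair entanglement

### A. Dependence on the interaction

Let $B(x)=x/(e^x-1)$. This function is positive, decreasing and convex, with $B'(0)=-1/2$. For any $\Omega>0$, define the weights

$$
P_i(\Omega)=\frac{1-e^{-2\Omega s_i}}{\sum_{k=1}^4(1-e^{-2\Omega s_k})}.
$$

Theorems 1 and 2 rest on the following inequality, proved in Sec. IV.

**Lemma.** *Let $\epsilon,\Omega>0$, and let $\varphi$ be bounded, nonnegative and nonincreasing. In every trap, for $k=0$ and $k=1$,*

$$
2\big\langle P_1(\Omega)\,s_1^k\varphi(s_1)\big\rangle_4\le\gamma\,\frac{\langle s_1^k\rangle_4}{\langle s^k\rangle_2}\,\big\langle s^k\varphi(s)\big\rangle_2,\tag{11}
$$

*where $\gamma=\frac56\sqrt{\frac23}\,(3\pi-8)<0.97$.*

**Theorem 1.** *On the ground branch of any harmonic trap, $K$ increases strictly with $1/a$. At fixed $\epsilon$, it decreases strictly with each $\omega_j$.*

*Proof.* We have $\omega\partial_\omega\ln(1-e^{-2\omega s})=B(2\omega s)$. This is bounded, so Eqs. (6) and (7) can be differentiated under the integral. Cyclic symmetry and the Lemma with $k=0$ give

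$$
\omega_j\frac{\partial\ln K}{\partial\omega_j}\Big|_\epsilon
=-\langle B(2\omega_js)\rangle_2+2\langle P_1(\omega_j)B(2\omega_js_1)\rangle_4
\le-(1-\gamma)\langle B(2\omega_js)\rangle_2<0.\tag{12}
$$

A common rescaling of $\epsilon$ and all $\omega_j$ leaves $K$ unchanged. Hence $\epsilon\,\partial_\epsilon\ln K=-\sum_j\omega_j\partial_{\omega_j}\ln K>0$. Finally, $\epsilon$ increases strictly with $1/a$. ∎

### B. Dependence on the geometry

Deforming the trap at fixed scattering length changes both the orbitals and $\epsilon$. The net effect has a definite sign.

**Theorem 2.** *On the ground branch, at any fixed $1/a$ and $r_0$,*

$$
\omega_i>\omega_j\quad\Longrightarrow\quad\omega_i\frac{\partial K}{\partial\omega_i}>\omega_j\frac{\partial K}{\partial\omega_j}.\tag{13}
$$

*Along every ray $\omega_j=\bar\omega e^{\tau v_j}$ with $\sum_jv_j=0$ and $v\ne0$, $K$ increases strictly with $\tau\ge0$. The sphere is therefore the unique minimum of $K$ among traps with given $\bar\omega$.*

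*Proof.* By Eqs. (6) and (7), $\partial_\epsilon\ln K=2\delta$ with $\delta=\langle s_1\rangle_4-\langle s\rangle_2$. The proof of Theorem 1 shows that $\delta>0$. Implicit differentiation of Eq. (10) gives

$$
\omega_j\frac{\partial\epsilon}{\partial\omega_j}=(1-\theta)\Big\langle\frac{1-B(2\omega_js)}{2s}\Big\rangle_2+\theta\omega_j,\qquad
\theta=\frac{|r_0|}{|r_0|+(2\bar\omega)^{3/2}N/\sqrt\pi}\in[0,1).
$$

Combining this with the identity in Eq. (12), we find $\omega_j\partial_{\omega_j}\ln K|_a=J(\omega_j)$, where

$$
J(\Omega)=\delta\Big[(1-\theta)\Big\langle\frac{1-B(2\Omega s)}s\Big\rangle_2+2\theta\Omega\Big]-\langle B(2\Omega s)\rangle_2+\frac12\Big\langle\sum_iP_i(\Omega)B(2\Omega s_i)\Big\rangle_4 .
$$

In this definition $\delta$, $\theta$ and both probability measures belong to the given trap and do not vary with $\Omega$. The same function $J$ thus serves all three axes, and we show that it is strictly increasing.

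Put $f(s)=-2\Omega B'(2\Omega s)$. This is positive and decreasing, with $f\le\Omega$. Write $B_i=B(2\Omega s_i)$ and $\bar B=\sum_iP_iB_i$. Since $\Omega\partial_\Omega P_i=P_i(B_i-\bar B)$,

$$
\Omega\partial_\Omega\bar B=\sum_iP_i(B_i-\bar B)^2-\sum_iP_is_if(s_i).
$$

Dropping the nonnegative first sum, and using $2\Omega\ge\langle f\rangle_2$, we obtain

$$
\Omega J'(\Omega)\ge\delta\langle f\rangle_2+\langle sf\rangle_2-2\langle P_1s_1f(s_1)\rangle_4 .
$$

By Chebyshev's integral inequality, oppositely monotone functions have nonpositive covariance. Thus $\langle f\rangle_2\ge\langle sf\rangle_2/\langle s\rangle_2$, and the first two terms add up to at least $\langle s_1\rangle_4\langle sf\rangle_2/\langle s\rangle_2$. The Lemma with $k=1$ now gives

$$
\Omega J'(\Omega)\ge(1-\gamma)\frac{\langle s_1\rangle_4}{\langle s\rangle_2}\langle sf\rangle_2>0 .
$$

This proves Eq. (13). Along a ray, $d\ln K/d\tau=\sum_jv_j[J(\omega_j)-J(\bar\omega)]$, which is positive for $\tau>0$. ∎

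At unitarity ($1/a=r_0=0$), $K$ depends only on the shape of the trap, so the constraint on $\bar\omega$ plays no role. The sphere has $\epsilon=\omega$ [1]. Substituting $\xi_i=e^{-\omega t_i}$ in Eqs. (6) and (7) shows that *every* harmonic trap satisfies $K\ge K_*$, where

$$
\frac1{K_*}=\frac4{\pi^2}\int_{[0,1]^4}\frac{d^4\xi}{\left[1-\frac14(\xi_1^2+\xi_3^2)(\xi_2^2+\xi_4^2)\right]^{3/2}} .
$$

The numerical value for the sphere reported in Ref. [4] is $1.98$.

There is no upper bound at unitarity. The first term in the integrand of Eq. (9) equals $t^{-3/2}e^{-\epsilon t}\prod_j[2\omega_jt/(1-e^{-2\omega_jt})]^{1/2}$, and each factor in the product is at least 1. Keeping only the stiffest axis gives a lower bound on $I/\sqrt{\omega_{\max}}$ that diverges as $\epsilon/\omega_{\max}\to0$. So $I=0$ forces $\epsilon\ge c\,\omega_{\max}$ for an absolute constant $c>0$. Using $\|\eta\|\le2^{3/2}/\epsilon$ and $Z(s)\ge(2\omega_{\min}s)^{-1/2}$, we get

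$$
e^S\ge K\ge\frac N{\|\eta\|^2}\ge\frac{\sqrt\pi}{16}\Big(\frac{c\,\omega_{\max}}{2\,\omega_{\min}}\Big)^{1/2}.
$$

Both $K$ and $S$ therefore diverge in the cigar and pancake limits.

### C. The entropy near noninteracting points

We now turn to the von Neumann entropy on all branches. Let $V^{(\ell)}$ be the finite matrix formed by the elements $V_{\mathbf{mn}}$ with $e_{\mathbf m}+e_{\mathbf n}=E_\ell$. The identity $\operatorname{Tr}M_tM_{t'}=Z(t+t')$ shows that these blocks exhaust $V$ and that $\|V^{(\ell)}\|_2^2=g_\ell$.

Let $S_\ell$ be the entropy of the normalized state $X=V^{(\ell)}/\sqrt{g_\ell}$, and let $Q$ project onto the kernel of $X$. Set

$$
Y(\zeta)=\sum_{\ell'\ne\ell}\frac{V^{(\ell')}}{\zeta+E_{\ell'}-E_\ell}.
$$

Nonanalytic entropies at points where the density matrix has finite rank are known in the Calogero model [9]. Here the same mechanism controls the ends of the branches.

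**Theorem 3.** *Fix a trap, $r_0$ and $\ell\ge0$. As $a\to0$ from either side, along the state with $\epsilon\to-E_\ell$,*

$$
S=S_\ell+C_\ell\,a^2\ln\frac1{\bar\omega a^2}+O(a^2),\qquad C_\ell=\frac2\pi\bar\omega^3g_\ell\,\|QY(0)Q\|_2^2>0.\tag{14}
$$

*On every excited branch, $S$ attains its maximum at a finite value of $1/a$. This maximum strictly exceeds both limiting values.*

*Proof.* We first show that $Y(\zeta)$ is analytic near $\zeta=0$ in the norm $\|\cdot\|_p$. Choose $\Lambda>E_\ell$. The part of $Y$ with $E_{\ell'}\le\Lambda$ is a finite matrix. The remainder is given by Eq. (2), with $\epsilon=\zeta-E_\ell$ and with all blocks up to energy $\Lambda$ removed from $M_t$.

By Eq. (8), the truncated $M_t$ has norm $O(t^{-3/(2p)})$ for $t\le1$. For $t\ge1$ its norm is at most the sum of the moduli of its entries, which is at most $2^{3/2}e^{-\Lambda(t-1)}(\operatorname{Tr}e^{-h})^2$. This proves analyticity. The same argument shows that $\eta$ is analytic in $\epsilon$ between poles.

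Put $\zeta=\epsilon+E_\ell$ and $u=\zeta/\sqrt{g_\ell}$. The pole in Eq. (10) gives

$$
u^2=\tfrac2\pi\bar\omega^3g_\ell\,a^2\,[1+O(a)].\tag{15}
$$

The state is proportional to $\psi=X+uY(\zeta)$, and $\|\psi\|_2^2=1+O(u^2)$. With $F(x)=-x^2\ln x^2$ we therefore have $S=\operatorname{Tr}F(\psi)+O(u^2)$. Since $X$ has finite rank, a gap separates its nonzero eigenvalues from zero. We treat the two resulting groups of eigenvalues of $\psi$ by analytic perturbation theory [10].

The eigenvalues away from zero contribute $S_\ell+u\operatorname{Tr}[F'(X)Y(0)]+O(u^2)$. Now $hX+Xh=E_\ell X$, and every odd power of $X$ satisfies the same relation. Because $F'$ is odd, $F'(X)$ is an odd polynomial in $X$. Its matrix elements thus vanish unless $e_{\mathbf m}+e_{\mathbf n}=E_\ell$, and there those of $Y$ vanish. The linear term is zero.

The spectral subspace of the remaining eigenvalues is the image of the range of $Q$ under a unitary $U=1+O(u)$. Since $XQ=0$,

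$$
QU^\dagger\psi UQ=Q(U^\dagger-1)X(U-1)Q+u\,QU^\dagger Y(\zeta)UQ=uW,
$$

where $W=QY(0)Q+O(u)$ in $\|\cdot\|_p$. These eigenvalues contribute

$$
\operatorname{Tr}F(uW)=u^2\ln(1/u^2)\,\|W\|_2^2+u^2\operatorname{Tr}F(W).
$$

The last trace is bounded, because $|F(x)|\le\mathrm{const}\,|x|^p$ on bounded intervals. With Eq. (15), this gives the expansion (14).

To see that $C_\ell>0$, take any $\mathbf m$ with $e_{\mathbf m}>E_\ell$. Then $Q|\mathbf m\rangle=|\mathbf m\rangle$, and $Y(0)_{\mathbf{mm}}=V_{\mathbf{mm}}/(2e_{\mathbf m}-E_\ell)>0$.

Finally, $S$ is continuous along each branch, since $\eta$ is continuous in $\|\cdot\|_p$ and $F(x)=o(|x|^p)$ as $x\to0$. On an excited branch it approaches both end values from above, so its maximum is interior and exceeds both. ∎

For $\ell=0$ we have $S_0=0$, $g_0=1$ and $Q=1-|\mathbf0\rangle\langle\mathbf0|$. Equation (3) gives $\sum_{\mathbf n}V_{\mathbf{0n}}^2e^{-se_{\mathbf n}}=\prod_j(1-\frac14e^{-2\omega_js})^{-1/2}$. Removing the first row and column of $V$ therefore leaves

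$$
C_0=\frac2\pi\bar\omega^3\int_0^\infty ds\,s\Big[Z(s)-2\prod_j\big(1-\tfrac14e^{-2\omega_js}\big)^{-1/2}+1\Big].\tag{16}
$$

**Corollary.** *For sufficiently small $|a|\neq0$, any given nonspherical trap has strictly larger $S$ than the sphere with the same $\bar\omega$. This holds on the ground branch as $a\to0^-$ and on the first excited branch as $a\to0^+$.*

*Proof.* For $\ell=0$, the decomposition above shows that the largest eigenvalue of $\rho$ is $1-C_0a^2+O(a^3)$. Hence $\ln K=2C_0a^2+O(a^3)$. Letting $a\to0^-$ in Theorem 2 shows that $C_0$ is nondecreasing along each ray.

By Eq. (16), $C_0$ is real analytic along the ray. It is also unbounded: the diagonal element with one quantum on the softest axis gives $C_0\ge\bar\omega^3/(8\pi\omega_{\min}^2)$. So $C_0$ increases strictly, and Eq. (14) gives the claim for both signs of $a$. ∎

Reference [5] compares traps at fixed $\omega_\perp$. Since $C_0$ is homogeneous of degree one in the frequencies, that convention gives $C_0(\lambda)>\lambda^{1/3}C_0(1)$ for $\lambda\ne1$. Every trap with $\lambda>1$ thus has more entropy than the sphere near the start of the branch a-d-b. The advantage of the sphere at the other end of this branch is real, and is due to the degeneracy identified in Ref. [5].

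### D. The BEC limit

A Gaussian estimate in Ref. [4] suggests $K\propto a^{-3}$ for a tightly bound pair, and the analogous purity of a trapped hydrogen atom was found in Ref. [11]. Equation (5) gives the exact constants for both measures.

**Theorem 4.** *In any fixed trap, as $\epsilon\to\infty$,*

$$
S=\frac32\ln\frac\epsilon{\bar\omega}+\frac72+\frac12\ln\frac\pi2+o(1),\qquad K=\sqrt\pi\Big(\frac\epsilon{\bar\omega}\Big)^{3/2}[1+o(1)].\tag{17}
$$

*For $r_0=0$, one may replace $\epsilon$ by $1/a^2$.*

*Proof.* Let $\nu_i\in[0,1]$ be the eigenvalues of $2^{-3/2}\epsilon\eta$. For an integer $n\ge2$, rescale $t_i\to t_i/\epsilon$ in the integral for $\operatorname{Tr}\eta^n$. The leading terms of Eq. (5) omit exactly one edge, so $\epsilon D_n\to n2^{2-n}\omega T$.

Also $c(G)\ge2^{1-n}$, so $D_n\ge2^{1-n}(1-e^{-2\omega T/\epsilon})$. Together with Eq. (8), this justifies dominated convergence:

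$$
\Big(\frac{4\bar\omega}\epsilon\Big)^{3/2}\sum_i\nu_i^n\;\longrightarrow\;\mu(n)=\frac{\Gamma(n-\frac32)}{n^{3/2}\,\Gamma(n)}=\int\frac{d^3x\,d^3k}{\pi^3}\Big(\frac{e^{-x^2}}{1+k^2}\Big)^n .
$$

The last equality holds for all real $n>3/2$.

All moments of the measures $(4\bar\omega/\epsilon)^{3/2}\sum_i\nu_i^2\delta_{\nu_i}$ on $[0,1]$ thus converge, so the measures converge weakly. Equations (2) and (8) give $\sum_i\nu_i^p=O(\epsilon^{3/2})$. Since $p<2$, the function $\ln\nu$ is uniformly integrable against these measures, and its integral converges to $\mu'(2)$. Therefore

$$
S=\frac32\ln\frac\epsilon{4\bar\omega}+\ln\mu(2)-\frac{2\mu'(2)}{\mu(2)}+o(1),\qquad K\sim\Big(\frac\epsilon{4\bar\omega}\Big)^{3/2}\frac{\mu(2)^2}{\mu(4)} .
$$

Inserting $\mu(2)=\sqrt{\pi/8}$, $\mu'(2)/\mu(2)=-\frac74-2\ln2$ and $\mu(4)=\sqrt\pi/64$ gives Eq. (17). The last statement follows from $I\sim-\sqrt\epsilon$. ∎

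## IV. A comparison inequality

We now prove the Lemma. The idea is to bound the weight in Eq. (7) by one that depends only on $s_1$ and $s_3$, and to check that little is lost.

Put $s=s_1$ and $s'=s_3$, so that $T=s+s'$, and define

$$
y=\frac{|s_1-s_3|}T,\qquad y'=\frac{|s_2-s_4|}T .
$$

The measure $d^4t$ equals $ss'\,ds\,ds'$ times uniform probability distributions for $t_2\in[0,s]$ and $t_3\in[0,s']$. At fixed $s$ and $s'$, the difference $s_2-s_4=(2t_2-s)+(2t_3-s')$ is a sum of two independent centered uniform variables. Hence $y'$ has a nonincreasing density on $[0,1]$. The mean of any increasing function of $y'$ is then at most its integral over $[0,1]$.

For any frequency $\Omega$, let $w_\Omega(y)=2-2e^{-\Omega T}\cosh(\Omega Ty)$. Then

$$
w_\Omega(y)=(1-e^{-2\Omega s})+(1-e^{-2\Omega s'}),\qquad4D_4(\Omega)=w_\Omega(y)+w_\Omega(y').
$$

For $x>0$ and $0\le y\le1$, we have $\cosh(xy)-1\le y^2(\cosh x-1)\le\frac12y^2(e^x-1)$. It follows that

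$$
(1-y^2/2)\,w_\Omega(0)\le w_\Omega(y)\le w_\Omega(0),\tag{18}
$$

and hence

$$
w_\Omega(y)+w_\Omega(y')\ge2w_\Omega(y)\,(1-y'^2/4).\tag{19}
$$

**Step 1: eliminating $y'$.** Define

$$
\chi_\Omega=\frac{1-e^{-2\Omega s}}{w_\Omega(y)},\qquad H(s,s')=\chi_\Omega\prod_j\big[\tfrac12w_{\omega_j}(y)\big]^{-1/2}.
$$

Applying Eq. (19) to $\Omega$ and to the three trap frequencies gives

$$
2P_1(\Omega)\prod_jD_4(\omega_j)^{-1/2}\le(1-y'^2/4)^{-5/2}H(s,s').
$$

Averaging over $y'$, we find

$$
2A\,\langle P_1s_1^k\varphi(s_1)\rangle_4\le\gamma_1\iint ds\,ds'\,ss'e^{-\epsilon T}H\,s^k\varphi(s),\tag{20}
$$

where

$$
\gamma_1=\int_0^1\frac{dy}{(1-y^2/4)^{5/2}}=\frac{20}{9\sqrt3}.
$$

**Step 2: separating $\varphi$.** At fixed $s'$, each $\chi_\Omega$ increases with $s$. So does $H/Z(s)=\chi_\Omega\prod_j(2\chi_{\omega_j})^{1/2}$. The function

$$
R(s)=\int_0^\infty ds'\,s'e^{-\epsilon s'}\,\frac{H(s,s')}{Z(s)}
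$$

is therefore increasing, and it is bounded. The double integral in Eq. (20) equals $N\langle Rs^k\varphi\rangle_2$. Chebyshev's inequality, applied with the extra weight $s^k$, gives

$$
N\langle Rs^k\varphi\rangle_2\le N\langle Rs^k\rangle_2\,\frac{\langle s^k\varphi\rangle_2}{\langle s^k\rangle_2}.\tag{21}
$$

**Step 3: bounding the total weight.** We symmetrize

$$
N\langle Rs^k\rangle_2=\iint ds\,ds'\,ss'e^{-\epsilon T}Hs^k
$$

under $s\leftrightarrow s'$. This replaces $\chi_\Omega s^k$ by the left side of

$$
\tfrac12\big[\chi_\Omega s^k+(1-\chi_\Omega)s'^k\big]\le\Big(\frac T2\Big)^k\,\frac{1+y^2}2 .\tag{22}
$$

For $k=0$, Eq. (22) is immediate. For $k=1$, assume $s\ge s'$. Since $(1-e^{-x})/x$ decreases, $\chi_\Omega\le s/T$. The bracket is then at most $(s^2+s'^2)/T=T(1+y^2)/2$, which proves Eq. (22).

By Eq. (18), $\prod_j[\frac12w_{\omega_j}(y)]^{-1/2}\le(1-y^2/2)^{-3/2}Z(T/2)$. For symmetric integrands, $ss'\,ds\,ds'$ becomes $\frac16T^3dT\cdot\frac32(1-y^2)\,dy$. Therefore

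$$
N\langle Rs^k\rangle_2\le\gamma_2\int_0^\infty dT\,\frac{T^3}6\Big(\frac T2\Big)^ke^{-\epsilon T}Z(T/2).\tag{23}
$$

The substitution $y=\sqrt2\sin\phi$ evaluates the constant:

$$
\gamma_2=\frac34\int_0^1\frac{(1-y^4)\,dy}{(1-y^2/2)^{3/2}}=\frac{3\sqrt2}4\Big[6\phi-3\tan\phi-\sin2\phi\Big]_0^{\pi/4}=\frac{3\sqrt2}8(3\pi-8).
$$

The upper bound in Eq. (18) gives $\prod_jD_4(\omega_j)^{-1/2}\ge Z(T/2)$. So the integral in Eq. (23) is at most $A\langle(T/2)^k\rangle_4$, which equals $A\langle s_1^k\rangle_4$ by symmetry.

Combining Eqs. (20), (21) and (23) proves Eq. (11), with $\gamma=\gamma_1\gamma_2=\frac56\sqrt{\frac23}(3\pi-8)=0.969\ldots$ ∎

## V. Conclusion

Our results have three limitations. Theorems 1 and 2 concern the Schmidt number, and we have not proved their analogues for the von Neumann entropy at intermediate coupling. Theorem 3 gives an interior maximum on each excited branch, but not its uniqueness. All statements concern the open-channel state, which describes the whole pair only when the closed-channel fraction is small.

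In summary, the ground-state Schmidt number of two trapped fermions rises strictly from 1 to infinity across the crossover. At fixed scattering length and mean frequency it also rises strictly with anisotropy, so the sphere is the least entangling trap by this measure. The von Neumann entropy has a logarithmically singular minimum at every noninteracting point, which forces an overshoot on every excited branch. On the ground branch it follows Eqs. (14) and (16) at the BCS end and Eq. (17) at the BEC end.
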